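# Excluding disjoint Kuratowski graphs without the structure theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robertson and Seymour proved that a graph with no $k+1$ disjoint nonplanar subgraphs can be drawn in a surface of genus at most $k$ after deleting boundedly many vertices. Their proof uses the graph minors structure theorem. We give a short proof that uses no structure theorem, grid theorem, tangles or vortices. We cut a spanning tree into boundedly many pieces, any twelve of which induce a planar graph. We then glue planar drawings together using Menger's theorem and Euler's formula.

## 1. Introduction

Graphs are finite and simple. A *$k$-Kuratowski graph* has exactly $k$ components, each isomorphic to $K_5$ or $K_{3,3}$. A *surface* is a compact 2-manifold, possibly disconnected, and without boundary unless we say otherwise. As in [12], the *genus* of a connected surface is its number of handles if it is orientable, and its number of crosscaps otherwise. The genus of a surface is the sum of the genera of its components.

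**Theorem 1 (Robertson and Seymour [12]).** *For every $k\ge0$ there is a number $f(k)$ with the following property. If $G$ has no $(k+1)$-Kuratowski graph as a minor, then there is $X\subseteq V(G)$ with $|X|\le f(k)$ such that $G-X$ can be drawn in a surface of genus at most $k$.*

**Previous work.** The proof in [12] applies the graph minors structure theorem [10], in the refined form of [11]. It removes the vortices, and then handles nonplanar pieces attached at two or three vertices using a theorem of Ding, Seymour and Winkler [2]. Related results of Paul, Protopapas, Thilikos and Wiederrecht [8] also rest on the structure theorem, whose newer proofs [3, 5] remain long. I know of no earlier proof of Theorem 1 that avoids it.

**What is new.** The contribution is the following proof of Theorem 1. No improved bound on $f$ is claimed.

1. If a graph is partitioned into boundedly many connected sets, and the partition is locally planar, then the graph has bounded genus (Section 3).
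2. If $G$ has a spanning tree of bounded degree, a piercing lemma of Alon gives such a partition after boundedly many deletions (Section 4).
3. A minimal counterexample has such a spanning tree (Section 5).
4. A standard face-width argument lowers the genus from bounded to $k$ (Section 6).

The new ideas are in the first two steps. The first three steps take us from an arbitrary graph to a graph on a surface, which is the main difficulty, and they use nothing from the Graph Minors series. The last step quotes one textbook theorem from that series, about graphs already drawn in a surface.

## 2. Conventions and quoted results

A vertex set is *connected* if it is nonempty and induces a connected subgraph. Two disjoint sets are *adjacent* if an edge joins them. We write $G/A$ for the graph obtained by contracting a connected set $A$ to a vertex, and $N(A)$ for the set of vertices outside $A$ with a neighbour in $A$.

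Let $\nu(G)$ be the maximum number of pairwise vertex-disjoint nonplanar subgraphs of $G$. It does not increase under taking minors. By the Kuratowski–Wagner theorem, the hypothesis of Theorem 1 says that $\nu(G)\le k$.

The *Euler genus* of a connected surface $\Sigma$ is $2-\chi(\Sigma)$. Let $\operatorname{eg}(G)$ be the least Euler genus of a connected surface in which $G$ can be drawn. We use these elementary facts (see [7]).

- **(E1)** A graph $G$ with $n\ge3$ vertices has at most $3n-6+3\operatorname{eg}(G)$ edges.
- **(E2)** Adding an edge increases $\operatorname{eg}$ by at most 2, and $\operatorname{eg}$ is subadditive over disjoint unions.
- **(E3)** If $G''$ is planar and $G'\cap G''$ is a complete graph on zero, one or two vertices, then $\operatorname{eg}(G'\cup G'')=\operatorname{eg}(G')$.

Besides Menger's theorem and linear programming duality, we quote three results.

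**Mader's theorem [6].** *For every $t$ there is an integer $D$ such that every nonnull graph with no $K_t$ minor has a vertex of degree at most $D$.*

**Win's theorem [14].** *Let $G$ be connected and let $\Delta\ge3$ be an integer. If $G-S$ has at most $(\Delta-2)|S|$ components for every nonempty $S\subseteq V(G)$, then $G$ has a spanning tree of maximum degree at most $\Delta$.*

**The face-width theorem** ([9]; see also [7, Section 5.9])**.** *Let $\Sigma$ be a connected surface other than the sphere, and let $H$ be a graph that can be drawn in $\Sigma$. There is a number $w$ such that, if $G$ is drawn in $\Sigma$ and every noncontractible simple closed curve meets the drawing in at least $w$ points, then $H$ is a minor of $G$.*

## 3. From local planarity to bounded genus

The first lemma glues two drawings along a minimum separator. Euler's formula forces the two drawings to order the separator in almost the same way. Planarity criteria of a related kind, with connected separators, appear in [4].

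**Lemma 2.** *Let $A_1,A_2$ be disjoint, nonadjacent connected sets in $G$. Suppose that $G-(A_1\cup A_2)$ has at most $c$ components, and that $\operatorname{eg}(G/A_i)\le g$ for $i=1,2$. Then $\operatorname{eg}(G)\le 8g+c$.*

*Proof.* Let $M=G-(A_1\cup A_2)$, and let $a_i$ be the vertex obtained by contracting $A_i$. Apply Menger's theorem in $G/A_1/A_2$. It gives a set $Y\subseteq V(M)$ separating $a_1$ from $a_2$, and internally disjoint $a_1$–$a_2$ paths $P_y$ $(y\in Y)$ with $V(P_y)\cap Y=\{y\}$.

Write $G=G_1\cup G_2$, where $G_1,G_2$ are edge-disjoint, $V(G_1)\cap V(G_2)=Y$, and $G_i$ is disjoint from $A_i$. Thus $G_i$ is a subgraph of $G/A_i$. Put $m=|Y|$. By (E2) we may assume that $m\ge1$, and hence $c\ge1$.

Draw $G/A_i$ in a connected surface $\Sigma_i$ of Euler genus at most $g$. The paths $P_y$ leave $a_i$ in some cyclic order, which defines a cyclic order $\sigma_i$ on $Y$.

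**Claim.** *$Y$ can be partitioned into $b\le 6g+c$ sequences, each of which occurs consecutively, forwards or backwards, in both $\sigma_1$ and $\sigma_2$.*

If $m\le2$, one sequence suffices. So let $m\ge3$, and let $C_i$ be the cycle on $Y$ defined by $\sigma_i$.

Grow the interiors of the paths $P_y$, one adjacent vertex at a time, into disjoint connected sets $B_y\subseteq V(M)$ covering all components of $M$ that meet $Y$. Join $y,y'\in Y$ when $B_y,B_{y'}$ are adjacent. The resulting graph on $Y$ has at most $c$ components, so it has a spanning forest $J$ with at least $m-c$ edges. Let $H$ be obtained from $J$ by adding the vertices $a_1,a_2$ and joining each of them to all of $Y$.

In the drawing of $G/A_i$, contract $A_{3-i}$ and each $B_y$. Delete surplus vertices and edges, retaining at $a_i$ exactly the edges of the paths $P_y$. This gives a drawing of $H$ in $\Sigma_i$ in which the cyclic order at $a_i$ is $\sigma_i$. Each edge $yy'$ of $C_i$ that is not already present can be added alongside the path $y\,a_i\,y'$. Hence the simple graph $H\cup C_i$ can be drawn in $\Sigma_i$, and (E1) gives
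$$2m+m+|E(J)\setminus E(C_i)|\le 3(m+2)-6+3g.$$
So $|E(J)\setminus E(C_i)|\le3g$ for $i=1,2$. The forest $J\cap C_1\cap C_2$ on $Y$ therefore has at least $m-c-6g$ edges, and hence at most $6g+c$ components. Each component is a common subpath of $C_1$ and $C_2$. This proves the claim.

The subpaths of the $P_y$ from $a_i$ to $y$ form a subdivided star in $G/A_i$ that meets $G_i$ exactly in $Y$. Thicken this star to a closed disc in $\Sigma_i$ that meets $G_i$ exactly in $Y$, with $Y$ on its boundary, and remove the interior of the disc. We obtain a connected surface $\Sigma_i'$ with one boundary circle and with $\chi(\Sigma_i')\ge1-g$. The graph $G_i$ is drawn in $\Sigma_i'$ and meets the boundary exactly in $Y$, in the order $\sigma_i$.

On each of the two boundary circles choose $b$ disjoint closed arcs, one containing each sequence of the claim in its interior. Identify corresponding arcs so that the two copies of each $y\in Y$ coincide. This draws $G$ in a connected surface with boundary whose Euler characteristic is at least $2(1-g)-b$. Capping the boundary circles with discs gives $\operatorname{eg}(G)\le2g+b\le8g+c$. ∎

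**Lemma 3.** *Let $V(G)$ be partitioned into at most $n$ connected sets, called cells. Suppose that any four or fewer cells, together with all cells adjacent to at least one of them, induce a planar graph. Then $\operatorname{eg}(G)\le9^nn^2$.*

*Proof.* For a set $I$ of cells, let $G_I$ be obtained from $G$ by contracting each cell not in $I$ to a vertex. We prove by induction on $|I|$ that $\operatorname{eg}(G_I)\le9^{|I|}n^2$. Taking $I$ to be the set of all cells then gives the lemma.

Suppose that $I$ contains two nonadjacent cells $A_1,A_2$. Then $G_I/A_i=G_{I\setminus\{A_i\}}$, and $G_I-(A_1\cup A_2)$ has at most $n$ components. By Lemma 2,
$$\operatorname{eg}(G_I)\le8\cdot9^{|I|-1}n^2+n\le9^{|I|}n^2.$$

Otherwise the cells in $I$ are pairwise adjacent. Then $|I|\le4$, since a cell and its adjacent cells cannot contain a $K_5$ minor. Let $W$ be the union of the cells in $I$ and the cells adjacent to them, so $G[W]$ is planar. Delete from $G_I$ the at most $\binom n2$ edges joining two contracted cells. What remains is a minor of $G[W]$ together with isolated vertices, and so is planar. By (E2), $\operatorname{eg}(G_I)\le n^2$. ∎

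## 4. Cutting a spanning tree

Part (i) of the next lemma is classical, and part (ii) is due to Alon [1]. We include the short proofs.

**Lemma 4.** *Let $T$ be a tree.*

*(i) If a family of subtrees of $T$ has no $s+1$ pairwise disjoint members, then some set of at most $s$ vertices meets every member.*

*(ii) Let $\mathcal F$ be a family of nonempty subsets of $V(T)$, each inducing a subgraph of $T$ with at most $d$ components. If $\mathcal F$ has no $k+1$ pairwise disjoint members, then some set of at most $2d^2k$ vertices meets every member.*

*Proof.* Root $T$. The *top* of a subtree is its vertex nearest the root. If two subtrees meet, then both contain the deeper of their two tops.

(i) Select a member whose top $v$ is deepest. Every member that meets it contains $v$. Discard all members containing $v$, and repeat. The selected members are pairwise disjoint, and their tops meet every member.

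(ii) Let $y:\mathcal F\to\mathbb R_{\ge0}$ satisfy $\sum_{S\ni v}y(S)\le1$ for every vertex $v$. If two members of $\mathcal F$ meet, one contains the top of a component of the other. Each member has at most $d$ such tops, so
$$\sum_{S}y(S)\sum_{S':\,S'\cap S\ne\emptyset}y(S')\le2d\sum_Sy(S).$$
Thus, unless $y=0$, there is an $S$ with $y(S)>0$ such that the members meeting $S$ have total weight at most $2d$. Select $S$, set $y$ to zero on all those members, and repeat. The selected sets are pairwise disjoint, so there are at most $k$ rounds. Hence the original total weight was at most $2dk$.

By linear programming duality, there are nonnegative vertex weights of total at most $2dk$ such that every member of $\mathcal F$ has weight at least 1. Every member therefore contains a subtree of weight at least $1/d$. At most $2d^2k$ such subtrees can be pairwise disjoint. Apply (i) to these subtrees. ∎

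Define
$$\pi(G)=\min_{X\subseteq V(G)}\bigl(|X|+\operatorname{eg}(G-X)\bigr).$$

**Lemma 5.** *For all $k,\Delta$ there is a number $p(k,\Delta)$ such that, if $\nu(G)\le k$ and $G$ has a spanning tree $T$ of maximum degree at most $\Delta$, then $\pi(G)\le p(k,\Delta)$.*

*Proof.* Let $\mathcal F$ consist of all $S\subseteq V(G)$ such that $T[S]$ has at most 12 components and $G[S]$ is nonplanar. No $k+1$ members of $\mathcal F$ are pairwise disjoint. By Lemma 4(ii), some set $X_1$ of at most $288k$ vertices meets every member.

Call the vertex sets of the components of $T-X_1$ *parts*. There are at most $q=1+288k\Delta$ parts. A union of parts avoids $X_1$ and so is not in $\mathcal F$. Therefore
$$\text{any twelve or fewer parts induce a planar subgraph of }G.\tag{$*$}$$

Call a subtree of $T-X_1$ *heavy* if it is adjacent in $G$ to three parts other than the one containing it. Fix such a triple of parts for each heavy subtree. Three disjoint heavy subtrees with the same triple would give a $K_{3,3}$ minor inside at most six parts, contrary to $(*)$. So at most $2\binom q3\le q^3$ heavy subtrees are pairwise disjoint. By Lemma 4(i), some set $X_2$ of at most $q^3$ vertices meets them all.

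Let $X=X_1\cup X_2$, and call the vertex sets of the components of $T-X$ *cells*. There are at most $n=1+\Delta(288k+q^3)$ cells. Each cell lies in one part and is not heavy. Hence a cell and all its adjacent cells lie within three parts. Any four cells and their adjacent cells thus lie within twelve parts, and induce a planar graph by $(*)$. Applying Lemma 3 to $G-X$ gives
$$\pi(G)\le288k+q^3+9^nn^2.\qquad∎$$

## 5. Finding the spanning tree

**Theorem 6.** *For every $k\ge0$ there is an integer $F(k)$ such that $\nu(G)\le k$ implies $\pi(G)\le F(k)$.*

*Proof.* We use induction on $k$, starting with $F(0)=0$. For $k\ge1$, put $t=5(k+1)$, take $D$ from Mader's theorem, and set
$$\Delta=6\cdot2^D+2,\qquad F(k)=\max\{\,t+2F(k-1),\ p(k,\Delta)\,\}.$$
Suppose that $\nu(G)\le k$ and $\pi(G)>F(k)$, with $|V(G)|$ minimum. Since $\nu(K_t)=k+1$, the graph $G$ has no $K_t$ minor. Step (1) below also appears in [12], and step (3) is a standard count for sparse graphs.

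**(1)** *If $V(G)$ is the disjoint union of $A,Z,B$, where $|Z|<t$ and $A,B$ are nonadjacent, then $G[A\cup Z]$ or $G[B\cup Z]$ is planar.*

Otherwise $\nu(G[A])\le k-1$ and $\nu(G[B])\le k-1$. By (E2),
$$\pi(G)\le|Z|+\pi(G[A])+\pi(G[B])\le t+2F(k-1),$$
a contradiction.

It follows that $G$ is connected. Otherwise (1), with $Z=\emptyset$, gives a planar component, and deleting it leaves a smaller counterexample by (E3).

**(2)** *If $|Z|<t$, then at most five components $C$ of $G-Z$ satisfy $N(C)=Z$.*

Suppose there are six. Apply (1) with three of them on each side. We find three such components $C_1,C_2,C_3$ for which $G[Z\cup C_1\cup C_2\cup C_3]$ is planar. This graph has no $K_{3,3}$ minor, so $|Z|\le2$.

Obtain $G'$ from $G-C_1$, and $G''$ from $G[Z\cup C_1]$, by making $Z$ a clique. Contracting $C_1$ into $Z$ shows that $G'$ is a minor of $G$, so $\pi(G')\le F(k)$ by minimality. Similarly, $G''$ is a minor of $G[Z\cup C_1\cup C_2]$, and so is planar. By (E3), $\operatorname{eg}(G-X)\le\operatorname{eg}(G'-X)$ for every $X\subseteq V(G')$. Hence $\pi(G)\le\pi(G')\le F(k)$, a contradiction.

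**(3)** *For every nonempty $S\subseteq V(G)$, the graph $G-S$ has at most $(\Delta-2)|S|$ components.*

Start with the edgeless graph $R$ on $S$, and consider the components $C$ of $G-S$ in turn. If $N(C)$ contains two vertices not yet adjacent in $R$, join one such pair and call $C$ *used*.

The final graph $R$ is a minor of $G$, so its cliques have fewer than $t$ vertices. By repeatedly deleting a vertex of degree at most $D$, we see that $R$ has at most $2^D|S|$ nonempty cliques. The number of used components is $|E(R)|\le2^D|S|$.

If $C$ is unused, then $N(C)$ is a clique of $R$, and it is nonempty because $G$ is connected. Since $C$ is also a component of $G-N(C)$, (2) shows that each clique arises from at most five unused components. So $G-S$ has at most $6\cdot2^D|S|$ components, proving (3).

By (3) and Win's theorem, $G$ has a spanning tree of maximum degree at most $\Delta$. Lemma 5 now gives $\pi(G)\le p(k,\Delta)\le F(k)$, a contradiction. ∎

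## 6. From bounded genus to genus $k$

**Lemma 7.** *For every $g\ge0$ there is a number $r(g)$ with the following property. If $\operatorname{eg}(G)\le g$, then there is $X\subseteq V(G)$ with $|X|\le r(g)$ such that $G-X$ can be drawn in a surface of genus at most $\nu(G)$.*

*Proof.* We use induction on $g$, starting with $r(0)=0$. Let $g\ge1$.

A connected surface of genus $h\ge1$ is a connected sum of $h$ tori or of $h$ projective planes. Since $K_5$ can be drawn in both the torus and the projective plane, the disjoint union $hK_5$ can be drawn in this surface. There are finitely many connected surfaces of Euler genus between 1 and $g$. Choose $w$ satisfying the face-width theorem for each of them, with $H=hK_5$ where $h$ is its genus. Put $r(g)=w+2r(g-1)$.

Draw $G$ in a connected surface $\Sigma$ of Euler genus at most $g$, and let $h$ be the genus of $\Sigma$. If $h\le\nu(G)$, take $X=\emptyset$.

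Otherwise $h\ge1$ and $G$ has no $hK_5$ minor. So some noncontractible simple closed curve meets the drawing in fewer than $w$ points. For each of these points, delete the vertex at that point or one end of the edge through it. Let $Z$ be the set of deleted vertices. The curve is disjoint from the drawing of $G-Z$.

Cut $\Sigma$ along the curve and cap the resulting boundary circles with discs. Because the curve is noncontractible, this produces one or two connected surfaces, each of Euler genus at most $g-1$. Thus $G-Z$ is the disjoint union of two possibly null graphs $G_1,G_2$ with $\operatorname{eg}(G_i)\le g-1$.

By induction there are sets $X_i\subseteq V(G_i)$ of size at most $r(g-1)$ such that $G_i-X_i$ can be drawn in a surface of genus at most $\nu(G_i)$. The disjoint union of these two surfaces has genus at most $\nu(G_1)+\nu(G_2)\le\nu(G)$. So $X=Z\cup X_1\cup X_2$ is as required. ∎

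**Proof of Theorem 1.** We have $\nu(G)\le k$. By Theorem 6 there is a set $X_0$ with $|X_0|\le F(k)$ and $\operatorname{eg}(G-X_0)\le F(k)$. By Lemma 7, deleting at most $r(F(k))$ further vertices leaves a graph that can be drawn in a surface of genus at most $\nu(G-X_0)\le k$. So we may take $f(k)=F(k)+r(F(k))$. ∎
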